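# Almost-2SAT in Deterministic Logspace Rounds and in Logarithmic Depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** The problem almost-2sat asks whether a 2CNF formula has an assignment that falsifies at most $k$ clauses. Bannach, Skambath, and Tantau placed this problem and its not-all-equal variant in para-NL$^\uparrow$. That is, both can be solved in $f(k)$ rounds of nondeterministic logspace, and hence in parallel time $f(k)\log n$. They asked whether deterministic rounds suffice for the not-all-equal variant. We show that they do. The same holds for odd cycle transversal, and for almost-2sat when the imbalance between positive and negative occurrences is a second parameter. For unrestricted almost-2sat we make the dependence of the parallel time on $k$ additive: we give zero-error randomized threshold circuits of depth $O(\log n+k)$ and size $4^{k+o(k)}n^{O(1)}$. All our algorithms output optimal solutions.

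## 1 Introduction

Satisfiability of 2CNF formulas is NL-complete, and their not-all-equal satisfiability is L-complete. If up to $k$ clauses may fail, we obtain the NP-complete problems almost-2sat and almost-nae-2sat. Both are fixed-parameter tractable [20], and it is natural to ask how much of the low space and parallel complexity of the case $k=0$ survives.

To our knowledge, the best answer so far is the main theorem of Bannach, Skambath, and Tantau [4]: both problems lie in para-NL$^\uparrow$. This bound leaves two gaps.

The first gap is *nondeterminism*. The not-all-equal problem is undirected, but the algorithm searches for augmenting paths in directed residual networks. Whether the problem lies in para-L$^\uparrow$ is the open question with which [4] concludes.

The second gap is the *arrow*. Every level of the search tree starts new reachability computations, so the depth is a product of $\log n$ and a function of $k$.

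We address both gaps with one search procedure. It never modifies the formula, and it only asks for values of small cuts in the implication graph. We then answer these questions in two different ways. Table 1 lists the results.

**Table 1.** All problems below were known to lie in para-NL$^\uparrow$ [4]. "Zero-error" refers to uniform randomized circuits, whose random bits can also be fixed non-uniformly.

| Problem | New upper bound | Reference |
|---|---|---|
| *Using walk insertion* | | |
| $\mathrm p_k$-almost-nae-2sat | para-L$^\uparrow$ | Theorem 4.1 |
| $\mathrm p_k$-odd-cycle-transversal | para-L$^\uparrow$ | Theorem 4.1 |
| $\mathrm p_{k,b}$-almost-2sat | para-L$^\uparrow$ | Theorem 4.1 |
| *Using one adjugate matrix* | | |
| $\mathrm p_k$-almost-2sat | zero-error para-TC$^1$ | Theorem 5.1, Corollary 5.5 |
| $\mathrm p_k$-almost-nae-2sat, $\mathrm p_k$-odd-cycle-transversal | zero-error para-TC$^1$ | Corollary 5.5 |
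| $\mathrm p_g$-vc-above-relaxed-matching | zero-error para-TC$^1$ | Corollary 5.5 |

**Contribution I.** We answer the question of [4] affirmatively. More generally, almost-2sat can be solved in $O(k^2(k+b))$ rounds of deterministic logspace, where $b$ is the total imbalance between positive and negative occurrences of variables. The not-all-equal problem reduces to the case $b=0$. The parameter $b$ cannot be dropped unless L = NL. The key fact is that a residual network of an undirected graph is directed only along a few paths, and that each path can be dealt with in one logspace round.

**Contribution II.** For unrestricted almost-2sat we reduce the depth from $f(k)\log n$ to $O(\log n+k)$. A single matrix computation of logarithmic depth comes first, and afterwards each level of the search tree takes constant depth. For $k=O(\log n)$ the circuits have polynomial size and logarithmic depth. Unlike the first result, this one has a price: it uses threshold gates, and either randomness or advice. We do not obtain a smaller uniform deterministic class for unrestricted almost-2sat.

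**Related Work.** Branching on a half-integral relaxation is due to Narayanaswamy et al. [18]. It was developed further using flows [13], discrete relaxations [14], and skew-symmetric cuts [19]. Section 3 is a version of these ideas, arranged so that it needs only cut values in one fixed graph.

Bhadra and Tewari [7] decide reachability in a union of $r$ paths in space $O(r\log n)$ by storing the earliest reachable vertex of each path. We use the same observation. Their algorithm may update its $r$ pointers polynomially often, so it does not give a bounded number of logspace rounds. We obtain such a bound by treating one path at a time, in the manner of the Floyd–Warshall algorithm. That paths in Eulerian digraphs can be found in logspace is known [21, 22].

The description of edge connectivity by ranks is due to Cheung, Lau, and Leung [9]; for the bounded version see [2, 3]. Reusing one matrix inverse for many queries is familiar from dynamic algorithms [23]. Kratsch and Wahlström [17] use related matrices to kernelize almost-2sat, starting from an approximate solution, and Koana and Kumabe [15] recently derandomized that kernel in polynomial time. Bipartite matching is now known to lie in NC [8, 16]. Used as a subroutine, this removes the augmentation rounds from [4], but each level of the search tree still needs a new matching computation.

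**Organization of this Paper.** Section 2 fixes notation, and Section 3 reduces almost-2sat to cut queries. Section 4 answers the queries in deterministic logspace rounds. Section 5 answers them in constant depth after preprocessing.

## 2 Background on Formulas, Cuts, and Classes

**Formulas.** Throughout, $n$ is the length of the input, and we may assume $1\le k\le n$. A 2CNF $\varphi$ is a multiset of clauses $(\ell\vee\ell')$, where a unit clause is written $(\ell\vee\ell)$. Empty clauses fail under every assignment. As we compute optimal assignments, we can set them aside.

For a set $X$ of literals let $\neg X=\{\neg\ell\mid \ell\in X\}$. We call $X$ *consistent* if $X\cap\neg X=\emptyset$. An *assignment* is a consistent set $T$ that contains a literal of every variable. Its *cost* is the number of clauses it falsifies, and $\operatorname{opt}(\varphi)$ is the least cost. In almost-nae-2sat, a clause fails when its two literals have the same value.

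If $\operatorname{occ}(\ell)$ counts the occurrences of $\ell$, the *imbalance* of $\varphi$ is
$$b(\varphi)=\sum_x|\operatorname{occ}(x)-\operatorname{occ}(\neg x)|.$$

**Problem 2.1** ($\mathrm p_{k,b}$-almost-2sat).
*Instance:* A 2CNF $\varphi$ and numbers $k$ and $b$ with $b(\varphi)\le b$.
*Parameter:* $k+b$.
*Question:* Is $\operatorname{opt}(\varphi)\le k$?

Dropping $b$ gives $\mathrm p_k$-almost-2sat. The problem $\mathrm p_k$-odd-cycle-transversal asks whether a graph can be made bipartite by deleting at most $k$ vertices.

**Digraphs and Cuts.** Digraphs may have loops and parallel arcs. A *trail* is a walk that repeats no arc, and a *path* repeats no vertex. The *imbalance* of a digraph $D=(V,E)$ is
$$b(D)=\sum_{v\in V}\max\{0,\operatorname{outdeg}(v)-\operatorname{indeg}(v)\}.$$

Let $d(X)$ be the number of arcs leaving $X\subseteq V$. An *$(A,B)$-cut* is a set $X$ with $A\subseteq X\subseteq V\setminus B$. We write $\lambda(A,B)$ for the least $d(X)$ over these sets, so $\lambda(A,B)=\infty$ if $A$ and $B$ intersect. An *$A$–$B$ path* meets $A$ exactly in its first vertex and $B$ exactly in its last. A *$K$-bounded cut query* asks for $\min\{K,\lambda(A,B)\}$. Queries with intersecting sets are always answered directly by $K$.

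**Fact 2.2** ([11]). *For disjoint $A$ and $B$, the value $\lambda(A,B)$ is the maximum number of arc-disjoint $A$–$B$ paths. Unions and intersections of minimum $(A,B)$-cuts are minimum $(A,B)$-cuts.*

**Parameterized Classes.** The class para-FL consists of the functions computable in space $f(k)+O(\log n)$ for a computable $f$. The class para-TC$^1$ is defined by uniform threshold circuits of depth $O(\log n)$ and size $f(k)n^{O(1)}$; see [5, 10].

Following [4], a function is in para-FL$^\uparrow$ if it has the form $L^{r(k)}\circ I$, where $r$ is computable, $I,L\in$ para-FL, and $L$ lengthens its input by at most a computable factor depending on $k$. The corresponding decision problems form para-L$^\uparrow$. The class para-NL$^\uparrow$ is the nondeterministic analogue.

**Rounds.** A *round* applies a fixed logspace function to the current state of an algorithm. The state may contain program counters and a list of independent subcomputations, all of which advance in the same round.

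**Lemma 2.3.** *Let $r$ and $f$ be computable and $c$ a constant. An algorithm that takes $r(k)$ rounds, and whose states have length at most $f(k)n^c$, computes a function in* para-FL$^\uparrow$.

*Proof.* Let $I$ pad the input to length $f(k)n^c$ and attach a round counter of fixed width. Let $L$ remove the padding, perform one round, advance the counter, and pad or truncate to the previous length. In the last round it omits the counter and the padding. Then $L$ never lengthens its input, and truncation never occurs in an actual run. ∎

## 3 Dual Parameterization via Cut Queries

The *implication graph* $D_\varphi$ has the set $V$ of all literals as its vertices. Each clause $(\ell\vee\ell')$ contributes the *twin* arcs $\neg\ell\to\ell'$ and $\neg\ell'\to\ell$. From now on let $K=2k+1$. This section proves the following reduction.

**Proposition 3.1.** *There is an algorithm that, on input $(\varphi,k)$, runs in $O(k)$ stages. Each stage poses at most $4^kn^{O(1)}$ simultaneous $K$-bounded cut queries in $D_\varphi$. The remaining work of a stage can be done in one round on states of length $4^kn^{O(1)}$, and also by constant-depth threshold circuits of that size. Moreover:*

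1. *If all answers are correct, the algorithm outputs an optimal assignment when $\operatorname{opt}(\varphi)\le k$, and "no" otherwise.*
2. *If each answer depends only on the query and is a nonnegative integer not exceeding the correct value, the output is either as in item 1 or "?".*

### 3.1 Cuts in the Implication Graph

Both arcs of a clause leave an assignment $T$ if $T$ falsifies the clause, and neither does otherwise. Hence
$$d(T)=2\operatorname{cost}(T).\tag{1}$$

For a set $A$ of literals let $\mu(A)=\lambda(A,\neg A)$. This value is monotone in $A$, and it is finite exactly if $A$ is consistent. Every assignment $T\supseteq A$ is an $(A,\neg A)$-cut, so
$$\mu(A)\le d(T).\tag{2}$$

Put $X^*=V\setminus\neg X$. For consistent $A$, let $Y(A)$ be the intersection of all minimum $(A,\neg A)$-cuts. By Fact 2.2, it is itself a minimum cut.

**Lemma 3.2.** *Let $A$ be consistent. If $X$ is a minimum $(A,\neg A)$-cut, then so is $X^*$. The set $Y(A)$ is consistent, and $\ell\in Y(A)$ holds if and only if $\lambda(A,\neg A\cup\{\ell\})>\mu(A)$.*

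*Proof.* From $A\subseteq X\subseteq V\setminus\neg A$ we get $A\subseteq X^*\subseteq V\setminus\neg A$. An arc $u\to v$ leaves $X^*$ exactly if its twin $\neg v\to\neg u$ leaves $X$, so $d(X^*)=d(X)$. In particular $Y(A)\subseteq Y(A)^*$, which says that $Y(A)$ is consistent. Finally, $\lambda(A,\neg A\cup\{\ell\})=\mu(A)$ holds exactly if some minimum cut avoids $\ell$. ∎

Call a variable $x$ *critical* for $A$ if both $\mu(A\cup\{x\})$ and $\mu(A\cup\{\neg x\})$ exceed $\mu(A)$. If no variable is critical, the bound (2) is attained by an assignment that is easy to compute in parallel.

**Lemma 3.3.** *Let $A$ be consistent and suppose that no variable is critical for $A$. For the $j$th variable choose a literal $\ell_j$ of it with $\mu(A\cup\{\ell_j\})=\mu(A)$, and let $Y_j=Y(A\cup\{\ell_j\})$. For each variable, take the first $Y_j$ that contains one of its literals, and put that literal into $T$. Then $T$ is an assignment with $d(T)=\mu(A)$.*

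*Proof.* Each $Y_j$ is consistent and contains $\ell_j$, so $T$ is a well-defined assignment. Each $Y_j$ is also an $(A,\neg A)$-cut with $d(Y_j)=\mu(A)$. Define
$$X_1=Y_1,\qquad X_j=X_{j-1}\cup(Y_j\cap X_{j-1}^*).$$
By Fact 2.2 and Lemma 3.2, every $X_j$ is a minimum $(A,\neg A)$-cut. Since $Y_j\cap X_{j-1}^*=Y_j\setminus\neg X_{j-1}$, step $j$ adds exactly those literals of $Y_j$ whose variables do not yet appear. Thus the last $X_j$ equals $T$. ∎

### 3.2 The Search Tree

*Proof of Proposition 3.1.* We build a binary tree whose nodes are sets of literals, one level per stage, starting from the root $\emptyset$. At a node $A$ we pose the queries
$$(A,\neg A),\qquad (A\cup\{\ell\},\neg A\cup\{\neg\ell\}),\qquad (A\cup\{\ell\},\neg A\cup\{\neg\ell,\ell'\})$$
for all literals $\ell,\ell'$. Let $a(A)$ be the answer to the first query. There are three cases.

- If $a(A)=K$, then $A$ is a *dead leaf*.
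- Otherwise, if some variable is critical according to the answers, take the first such $x$. The children of $A$ are $A\cup\{x\}$ and $A\cup\{\neg x\}$.
- Otherwise $A$ is a *live leaf*. We compute an assignment $T_A$ by Lemma 3.3, reading the sets $Y_j$ off the answers by Lemma 3.2. If wrong answers make the rule inapplicable, we take any assignment.

The value $a$ strictly increases from a node to its children. So the tree has depth at most $K$ and $O(4^k)$ nodes.

Let $v$ be the least value of $a$ at a leaf. If $v=K$, we output "no". If some live leaf has $d(T_A)=v$, we output the leftmost such $T_A$. Otherwise we output "?". This selection takes $O(k)$ further stages, in which results are passed along the tree. All work at a node consists of comparing numbers, counting falsified clauses, and finding the first index with a given property. This gives the stated resource bounds.

Every assignment $T$ contains the set $A$ of some leaf. If no answer is too large, (2) gives
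$$d(T)\ge\mu(A)\ge a(A)\ge v.$$
By (1), an output "no" is therefore correct, and an assignment that is output is optimal and has cost at most $k$. This proves item 2.

Now let all answers be correct. At a node with $\mu(A)<K$, the $K$-bounded answers decide correctly whether a cut value exceeds $\mu(A)$. If $v<K$, a leaf attaining $v$ is live, and Lemma 3.3 gives $d(T_A)=v$. Hence "?" is never output, which proves item 1. ∎

## 4 Dual Parameterization in Deterministic Logspace Rounds

In this section we remove the nondeterminism.

**Theorem 4.1.** *The problems $\mathrm p_k$-almost-nae-2sat, $\mathrm p_k$-odd-cycle-transversal, and $\mathrm p_{k,b}$-almost-2sat lie in* para-L$^\uparrow$. *Optimal solutions of yes-instances are computed in $O(k^3)$, $O(k^3)$, and $O(k^2(k+b))$ rounds, respectively, on states of length $4^kn^{O(1)}$.*

By Proposition 3.1, it suffices to compute small flows in the implication graphs that arise. We first show how to find paths in digraphs that are undirected except for a few walks.

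### 4.1 Adding a Walk to a Digraph

A *path table* for a digraph lists a path from $u$ to $v$ for every pair such that $v$ is reachable from $u$, including the pairs with $u=v$.

Any walk can be shortened to a path with the same ends in logspace: repeatedly jump to the last occurrence of the current vertex and output the next arc. We do this for all table entries. Hence the size of a table does not grow with the number of rounds.

**Lemma 4.2.** *There is a logspace function that takes a digraph $H$, a path table for $H$, and a walk $P$ made of additional arcs on the same vertex set, and outputs a path table for $H+P$.*

*Proof.* Let $p_0,\dots,p_q$ be the vertex sequence of $P$, and fix a vertex $u$. If no $p_i$ is reachable from $u$ in $H$, then no walk from $u$ can use an arc of $P$, and we copy the entries for $u$.

Otherwise, let $i_0$ be the least index such that $p_{i_0}$ is reachable from $u$ in $H$. Given $i_t$, define
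$$i_{t+1}=\min\{\,i\mid p_i\text{ is reachable in }H\text{ from some }p_j\text{ with }j\ge i_t\,\}.$$
Then $i_{t+1}\le i_t$, so after at most $q$ steps the sequence becomes constant at some value $i^*$. Each step needs only the current index and lookups in the table.

Let $R$ be the set of vertices that are reachable in $H$ from $u$ or from some $p_j$ with $j\ge i^*$. This set contains $u$ and is closed under the arcs of $H$. If $p_i\in R$, then $i\ge i^*$, either because $i\ge i_0$ or because $i^*$ is a fixed point. For $i<q$ it follows that $p_{i+1}\in R$. So $R$ is also closed under the arcs of $P$, and it contains every vertex reachable from $u$ in $H+P$.

Conversely, let $v\in R$. If $v$ is reachable from $u$ in $H$, we use the old entry. Otherwise we output the following walk.

1. Take the table path from $u$ to $p_{i_0}$.
2. For each $t$ with $i_t>i^*$, follow $P$ from $p_{i_t}$ to the first $p_j$ that witnesses $i_{t+1}$. Then take the table path from $p_j$ to $p_{i_{t+1}}$.
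3. Follow $P$ from $p_{i^*}$ to the first $p_j$ with $j\ge i^*$ that reaches $v$ in $H$, and take the table path to $v$.

Producing this walk needs a constant number of counters. Finally we shorten it to a path. ∎

To start the process we need tables for simpler digraphs.

**Fact 4.3** (Reingold [21]). *Given two vertices of an undirected graph, one can decide in logspace whether they are connected and, if so, output a path between them.*

**Lemma 4.4.** *The arcs of a digraph $H$ can be partitioned in logspace into closed trails and $b(H)$ open trails. Each open trail leads from a vertex whose outdegree exceeds its indegree to a vertex whose indegree exceeds its outdegree. Furthermore, a path table for $H$ can be computed in $b(H)+1$ rounds.*

*Proof.* At every vertex, declare the $i$th outgoing arc to be the successor of the $i$th incoming arc, whenever both exist. This is a partial injective map on the arcs, and exactly $b(H)$ arcs have no predecessor. Its orbits are the required trails, and they can be traversed in logspace.

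Let $H_0$ be the union of the closed trails. Use Fact 4.3 to find a path between two vertices of $H_0$, ignoring directions. Replace each arc that is traversed backwards by the rest of its closed trail. This gives a directed walk, and so we obtain a path table for $H_0$ in the first round. Now add the open trails one at a time by Lemma 4.2. ∎

### 4.2 A Deterministic Algorithm to Compute Small Flows

Vertex deletion requires a second family of digraphs. The *$K$-split digraph* of an undirected graph $G$ has vertices $v^-$ and $v^+$ and one *inner arc* $v^-\to v^+$ for each vertex $v$ of $G$. For each edge $\{u,v\}$ it has $K$ parallel arcs $u^+\to v^-$ and $K$ parallel arcs $v^+\to u^-$.

**Theorem 4.5.** *A $K$-bounded cut query in a digraph $D$ can be answered in $O(K(K+b(D)))$ rounds. If $D$ is given as a $K$-split digraph, $O(K^2)$ rounds suffice. In both cases the states have polynomial length.*

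*Proof.* Let $(A,B)$ be the query, with $A$ and $B$ disjoint. We maintain a family $\mathcal P$ of $j$ arc-disjoint $A$–$B$ paths, starting with $j=0$. While $j<K$ we perform three steps.

**Step 1: A table for the unused arcs.** Let $D-\mathcal P$ be $D$ without the arcs of $\mathcal P$. Removing a path increases the imbalance by at most one. So Lemma 4.4 yields a path table for $D-\mathcal P$ in at most $b(D)+j+1$ rounds.

For the $K$-split digraph of $G$, one round is enough. Since $j<K$, every bundle of parallel arcs retains an arc. Call a vertex of $G$ *intact* if its inner arc remains. Then $y^+$ reaches $z^-$ exactly if $y$ and $z$ are adjacent, or have intact neighbors that are connected in the subgraph induced by the intact vertices. Fact 4.3 decides this and supplies a walk.

A nontrivial path that starts at $y^-$ must begin with the inner arc of $y$. One that ends at $z^+$ must end with the inner arc of $z$. So every other nontrivial path is a single inner arc or extends a path of the above kind by inner arcs at its ends.

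**Step 2: A table for the residual graph.** The residual graph is $D-\mathcal P$ together with the reversals of the $j$ paths. We obtain its path table by $j$ applications of Lemma 4.2.

**Step 3: Augmentation.** Let $X$ be the set of vertices reachable from $A$ in the residual graph. Suppose that $X$ misses $B$. Every arc of $D$ that leaves $X$ belongs to $\mathcal P$, and no arc of $\mathcal P$ enters $X$. Hence $d(X)=j$, and we answer $j$.

Otherwise the table contains a path from $A$ to $B$, which we trim to an $A$–$B$ path $P$. Form an arc set $F$ from the arcs of $\mathcal P$: delete those whose reversals lie on $P$, and add the unreversed arcs of $P$.

In $F$, every vertex outside $A\cup B$ has equal indegree and outdegree. No arc enters $A$ or leaves $B$, and exactly $j+1$ arcs leave $A$. Lemma 4.4 therefore extracts $j+1$ arc-disjoint trails from $A$ to $B$. Shortening them gives the new family $\mathcal P$.

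If $j$ reaches $K$, we answer $K$. There are at most $K$ iterations, and each takes $O(K+b(D))$ rounds, or $O(K)$ rounds for split digraphs. The state consists of $D$, the query, the family $\mathcal P$, a trail decomposition, one table, and counters. ∎

### 4.3 Balanced Formulas and Odd Cycle Transversals

*Proof of Theorem 4.1.* In each case we answer the queries of Proposition 3.1 side by side using Theorem 4.5, and then apply Lemma 2.3.

*Bounded imbalance.* In $D_\varphi$, a literal $\ell$ has indegree $\operatorname{occ}(\ell)$ and outdegree $\operatorname{occ}(\neg\ell)$. Hence $b(D_\varphi)=b(\varphi)$, and each of the $O(k)$ stages takes $O(k(k+b))$ rounds.

*Not-all-equal clauses.* As in [4], replace each clause $(\ell\vee\ell')$ by the two clauses $(\ell\vee\ell')$ and $(\neg\ell\vee\neg\ell')$. Both hold if the literals have different values, and exactly one fails otherwise. So costs are preserved, and the new formula has imbalance $0$.

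*Odd cycle transversal.* Given a graph $G$, introduce variables $l_v$ and $r_v$ for each vertex $v$. The formula $\varphi_G$ contains the clause $(\neg l_v\vee\neg r_v)$ for each vertex. For each edge $\{u,v\}$ it contains $K$ copies of $(l_u\vee l_v)$ and $K$ copies of $(r_u\vee r_v)$.

Let $G-S$ be bipartite. Set $(l_v,r_v)$ to $(1,1)$ on $S$, and to $(1,0)$ and $(0,1)$ on the two sides. This assignment has cost $|S|$.

Conversely, an assignment of cost at most $k<K$ satisfies all edge clauses. Its cost is then the size of $S=\{v\mid l_v=r_v=1\}$. Every edge of $G-S$ has an end with $l=1$ and an end with $r=1$. No vertex outside $S$ has both, so the ends have the values $(1,0)$ and $(0,1)$. Thus $G-S$ is bipartite.

Let $G'$ have the vertices $v_0$ and $v_1$ for each vertex $v$ of $G$, and the edges $\{u_0,v_1\}$ and $\{u_1,v_0\}$ for each edge $\{u,v\}$. Rename the literals by
$$v_0^-=l_v,\qquad v_0^+=\neg r_v,\qquad v_1^-=r_v,\qquad v_1^+=\neg l_v.$$
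The vertex clauses now give exactly the inner arcs. A clause $(l_u\vee l_v)$ gives $u_1^+\to v_0^-$ and $v_1^+\to u_0^-$. A clause $(r_u\vee r_v)$ gives $u_0^+\to v_1^-$ and $v_0^+\to u_1^-$. Hence $D_{\varphi_G}$ is the $K$-split digraph of $G'$, and each stage takes $O(k^2)$ rounds. ∎

**Remark 4.6.** For a fixed parameter value, a para-L$^\uparrow$ algorithm is a composition of constantly many logspace functions. So if $\mathrm p_k$-almost-2sat lay in para-L$^\uparrow$, then 2sat would lie in L, and L = NL would follow.

## 5 Dual Parameterization in Logarithmic Depth

We now turn to arbitrary 2CNF formulas.

**Theorem 5.1.** *There is a uniform family of threshold circuits of depth $O(\log n+k)$ and size $4^{k+o(k)}n^{O(1)}$, using polynomially many random bits, with the following behavior on input $(\varphi,k)$. With probability at most $4^{-n}$ the output is "?". In all other cases, the output is an optimal assignment if $\operatorname{opt}(\varphi)\le k$, and "no" otherwise.*

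All queries of Proposition 3.1 concern the same digraph. We exploit this by computing one large matrix in advance, so that each query becomes a rank computation on a $K\times K$ matrix.

### 5.1 Cut Values as Ranks

Let $D=(V,E)$ have $m$ arcs. We define three kinds of matrices whose nonzero entries are independent indeterminates.

- The $E\times E$ matrix $W$ has the entry $w_{ee'}$ if the head of $e$ is the tail of $e'$.
- For $A\subseteq V$, the $K\times E$ matrix $M_A$ has the entry $s_{ie}$ if the tail of $e$ lies in $A$.
- For $B\subseteq V$, the $E\times K$ matrix $N_B$ has the entry $t_{ej}$ if the head of $e$ lies in $B$.

All other entries are $0$. With $\operatorname{adj}$ denoting the adjugate, let
$$Q(A,B)=M_A\cdot\operatorname{adj}(I-W)\cdot N_B.$$

The next lemma adapts the characterization of [2, 3, 9] to sets of terminals.

**Lemma 5.2.** *Let $A$ and $B$ be disjoint and $r=\min\{K,\lambda(A,B)\}$. Every minor of $Q(A,B)$ of order greater than $r$ is the zero polynomial. The leading minor of order $r$ is a nonzero polynomial of degree at most $K(m+1)$.*

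*Proof.* For the first claim we may assume $r<K$. Let $C$ be the set of the $r$ arcs leaving a minimum $(A,B)$-cut. Over formal power series, $(I-W)^{-1}=\sum_hW^h$. So the entry $(i,j)$ of $M_A(I-W)^{-1}N_B$ is the sum of the weights
$$s_{ie_1}\,w_{e_1e_2}\cdots w_{e_{p-1}e_p}\,t_{e_pj}$$
over all walks $e_1,\dots,e_p$ from $A$ to $B$.

Each such walk contains an arc of $C$. Splitting it at the first one factors the matrix as $UU'$, where $U$ is a $K\times C$ matrix and $U'$ is a $C\times K$ matrix:

- $U_{ic}$ sums the initial parts $s_{ie_1}w_{e_1e_2}\cdots$ of the weights, over the walks that start in $A$, end with $c$, and contain no earlier arc of $C$.
- $U'_{cj}$ sums the final parts $\cdots w_{e_{p-1}e_p}t_{e_pj}$, over the walks that start with $c$ and end in $B$.

Since $Q(A,B)=\det(I-W)\,UU'$ and $|C|=r$, all minors of larger order vanish.

For the second claim take arc-disjoint $A$–$B$ paths $P_1,\dots,P_r$. Set $s_{ie}=1$ for the first arc $e$ of $P_i$, and $t_{ei}=1$ for its last arc. Set $w_{ee'}=1$ whenever $e'$ follows $e$ on one of the paths. Set all other indeterminates to $0$.

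Then $W$ is nilpotent, so $\operatorname{adj}(I-W)=\sum_hW^h$. The leading $r\times r$ block of $Q(A,B)$ becomes the identity matrix, so its determinant is a nonzero polynomial. The degree bound holds because each entry of $Q(A,B)$ has degree at most $m+1$. ∎

### 5.2 Answering the Queries in Constant Depth

We need the following standard tools.

**Fact 5.3.**

1. *Sums and products of polynomially many integers can be computed by uniform threshold circuits of constant depth and polynomial size* [12].
2. *The coefficients of the characteristic polynomial of a $q\times q$ matrix $M$ are the entries of a product of $q$ explicit matrices of dimension at most $q+1$. Each entry of these matrices is $0$, $1$, or the negative of a $1\times1$ product of at most $q$ submatrices of $M$* [6].
3. *A nonzero polynomial of degree $\delta$ vanishes with probability at most $\delta/|S|$ when its variables are drawn independently and uniformly from a finite set $S$ of integers* [24].

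**Lemma 5.4.** *Consider integer matrices whose entries have $n^{O(1)}$ bits, and uniform threshold circuits.*

1. *The adjugate of a matrix of dimension $O(n)$ can be computed in depth $O(\log n)$ and polynomial size.*
2. *The rank of a $K\times K$ matrix can be computed in constant depth and size $2^{O(\sqrt K\log K)}n^{O(1)}$.*

*Proof.* Each entry of the adjugate is a signed determinant. Evaluate the products in Fact 5.3(2) along balanced binary trees. Each multiplication of two matrices takes constant depth, which proves item 1.

For item 2, consider a product of at most $K$ matrices of dimension at most $K+1$. Split it into at most $h=\lceil\sqrt K\rceil$ blocks of at most $h$ factors. An entry of a product of $h$ such matrices is a sum of at most $(K+1)^{h}$ products of $h$ numbers. Applying this first within the blocks and then across them evaluates the whole product in constant depth and the stated size.

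By Fact 5.3(2), the characteristic polynomial of $QQ^{\mathsf T}$ can be computed within the same bounds for any $K\times K$ matrix $Q$. The matrix $QQ^{\mathsf T}$ is real symmetric and has the same rank as $Q$. This rank is therefore $K$ minus the multiplicity of the root $0$, which can be read off the coefficients. ∎

*Proof of Theorem 5.1.* The digraph $D_\varphi$ has at most $2n$ vertices and $m\le2n$ arcs, and $K\le2n+1$. Substitute independent random integers of $10n$ bits for all indeterminates. Compute $\operatorname{adj}(I-W)$ once, in depth $O(\log n)$. Then run the algorithm of Proposition 3.1, answering each query $(A,B)$ with disjoint sets by the rank of $Q(A,B)$.

Given the adjugate, $Q(A,B)$ is a product of three known matrices. By Lemma 5.4, a query thus takes constant depth and size $2^{o(k)}n^{O(1)}$. There are $O(k)$ stages and $4^kn^{O(1)}$ queries in total. This gives the claimed depth and size.

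The first part of Lemma 5.2 is a polynomial identity. So no answer is too large, whatever numbers were substituted. By Proposition 3.1(2), the output is never wrong.

There are at most $3^{2n}$ pairs of disjoint vertex sets. By the second part of Lemma 5.2 and Fact 5.3(3), the probability that any of them receives an answer that is too small is at most
$$3^{2n}\,(2n+1)^2\,2^{-10n}\le 2^{4n}\,2^{4n}\,2^{-10n}=4^{-n}.$$
The bound covers all pairs at once, so it does not matter that the queries are chosen adaptively. Outside this event all answers are correct, and Proposition 3.1(1) applies. ∎

### 5.3 Consequences

The problem $\mathrm p_g$-vc-above-relaxed-matching of [4] has as input a graph $G=(V,E)$, a number $g$, and a half-integral matching $y$. The latter is a map $y\colon E\to\{0,\frac12,1\}$ with $y(v):=\sum_{e\ni v}y(e)\le1$ for all vertices $v$. The question is whether $G$ has a vertex cover of size at most $|y|+g$, where $|y|=\sum_e y(e)$.

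**Corollary 5.5.** *The problems $\mathrm p_k$-almost-2sat, $\mathrm p_k$-almost-nae-2sat, $\mathrm p_k$-odd-cycle-transversal, and $\mathrm p_g$-vc-above-relaxed-matching have uniform zero-error threshold circuits of depth $O(\log n)$, independent of the parameter, and of fixed-parameter size. They also lie in non-uniform* para-TC$^1$.

*Proof.* We begin with almost-2sat. For $k\le\log_2n$ use Theorem 5.1. Otherwise $n<2^k$, and we test all of the at most $2^{2^k}$ assignments in constant depth.

For the non-uniform claim we use Adleman's argument [1]. There are at most $2^n$ formulas of length $n$, and each fails with probability at most $4^{-n}$. So some choice of the random bits works for all of them.

The reductions in Section 4.3 can be computed in constant depth, which covers the next two problems.

For the last problem we may assume $g\le n$. Take a variable $x_v$ for each vertex. For each edge $e=\{u,v\}$ take $2g+1$ copies of $(x_u\vee x_v)$ and $2y(e)$ copies of $(\neg x_u\vee\neg x_v)$. For each vertex $v$ take $2(1-y(v))$ copies of $(\neg x_v)$.

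An assignment of cost at most $2g$ describes a vertex cover. The assignment of any vertex cover $S$ has cost
$$\sum_{e=\{u,v\}}2y(e)(x_u+x_v-1)+\sum_{v}2(1-y(v))\,x_v=2(|S|-|y|).$$
So this is a constant-depth reduction to almost-2sat with $k=2g$. ∎

## 6 Conclusion and Outlook

We showed that almost-nae-2sat and odd cycle transversal lie in para-L$^\uparrow$, which settles the question of [4]. Residual networks are directed, but when the original network is nearly balanced, each of the few directed walks costs only one deterministic round. For unrestricted almost-2sat, one matrix computation serves the entire search tree, which gives zero-error circuits of depth $O(\log n+k)$.

Two questions remain open. First, can Theorem 5.1 be derandomized? The deterministic constructions of [8, 15, 16] replace numbers by blocks of polynomial dimension. A query then becomes a large rank computation, and the constant depth per stage is lost.

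Second, can the arrows be removed from the space classes? Membership of almost-2sat in para-NL and of almost-nae-2sat in para-L would match the lower bounds of [4]. A natural first step would be to answer a single bounded cut query within these classes.
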